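\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\let\ge=\geqslant
\let\le=\leqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CE}{\overline{\mathbb{C}}}
\newcommand{\UD}{\mathbb{D}}
\newcommand{\UC}{{\partial\UD}}
\newcommand{\di}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Q.c.-extensions, Loewner chains, and M\"obius flows]
{Quasiconformal extensions, Loewner chains,\\ and M\"obius flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker's criterion of 1972 for quasiconformal extendibility is known to hold for general Loewner chains, with an arbitrary measurable Denjoy\,--\,Wolff function. Hotta proved this by successive approximations, and Gumenyuk and Prause deduced it from Slodkowski's Extended $\lambda$-Lemma. We give a short elementary proof, in which the Loewner flow inside the unit disk is joined to a M\"obius flow outside. A trajectory crosses the unit circle at most once, and the crossing produces exactly the dilatation that appears in Becker's condition.
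\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Loewner Theory describes a growing family of conformal mappings $f_t$ of the unit disk $\UD:=\{z\colon|z|<1\}$ by means of a function $p(z,t)$ with non-negative real part and a point $\tau(t)\in\overline\UD$. For the classical case $\tau\equiv0$, Becker~\cite{Becker} showed in 1972 that the inequality $|p-1|\le k|p+1|$, $k<1$, forces every $f_t$ to have a $k$-quasiconformal extension. Betker~\cite{Betker} generalized the construction by matching the boundary curves of two Loewner evolutions, and Gumenyuk and Hotta~\cite{GH} settled the chordal case $\tau\equiv1$.

For an arbitrary measurable $\tau$ we are aware of two proofs. Hotta~\cite{Hotta} obtains the result from a more general theorem of Betker's type. He treats in turn constant, piecewise constant and measurable $\tau$, using decreasing Loewner chains and convergence theorems for evolution families and for chains. The proof of Gumenyuk and Prause~\cite[Theorem~1]{GP} is much shorter. They connect the evolution to a M\"obius evolution through a holomorphic motion, and the extension is then supplied by Slodkowski's deep theorem~\cite{Slod} on extending holomorphic motions.

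The purpose of this note is to show that a short proof needs no such tool. If $\tau$ is continuous with values in $\UD$ and $p$ is regular across $\UC$, then the extension can be written down over any finite time interval, and its dilatation is read off from one formula. A single averaging of $\tau$ and $p$ reduces the general case to this one. Of quasiconformal theory we use only compactness and the removability of circles. We need no holomorphic motions, no solution of the Beltrami equation, and no previously known case of the criterion, not even Becker's.

Several ingredients come from the works just cited. Our M\"obius flow is the base point of the holomorphic motion in~\cite{GP}. The matching of boundary curves goes back to Becker and Betker, and ours is a finite-time form of the case $q\equiv1$ of the formula in~\cite[Theorem~1.1]{Hotta}. The idea of approximating the vector field is also in~\cite{Hotta}. What we add is the observation that for regular data the flow is transversal to $\UC$, so that the matching is a homeomorphism simply by uniqueness of trajectories. This removes the distinction of cases for $\tau$, the study of boundary behaviour, and the approximation of chains.

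Section~\ref{S_pre} lists the standard facts we rely on. The main result, Theorem~\ref{TH_main}, is stated and proved in Sect.\,\ref{S_main}. The proof uses an estimate for the size of $f_t(\UD)$, which is established independently in Sect.\,\ref{S_range}.

\section{Preliminaries}\label{S_pre}
\begin{definition}
Let $k\in[0,1)$. A homeomorphism $F$ of $\CE$ is \textsl{$k$-quasiconformal} (\textsl{$k$-q.c.}) if it is of class $W^{1,2}_{\mathrm{loc}}$ and $|\bar\partial F|\le k|\partial F|$ almost everywhere. The restriction of such a map to $\UD$ is called \textsl{$k$-q.c. extendible}.
\end{definition}

We need two textbook properties; see \cite[Ch.\,I, \S8 and Ch.\,II, \S5]{LV}.
\begin{itemize}
\item[Q1.] A homeomorphism $F$ of $\CE$ is $k$-q.c. if, outside finitely many circles, it is a $C^1$-diffeomorphism with $|\bar\partial F|\le k|\partial F|$.
\item[Q2.] If a sequence of $k$-q.c. homeomorphisms of $\CE$ converges at three points to three distinct values, then a subsequence converges uniformly in the spherical metric to a $k$-q.c. homeomorphism. In particular, an injective pointwise limit of $k$-q.c. extendible maps is $k$-q.c. extendible.
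\end{itemize}

Let $h$ be univalent in $\UD$ with $h(0)=0$ and $h'(0)=1$. By Koebe's theorems, see e.g.~\cite[Ch.\,1]{Pom}, $h(\UD)\supset\frac14\UD$ and $|h(z)|\le2$ for $|z|\le\frac12$. The maximum principle for $(h(z)-z)/z^2$ then gives
\begin{equation}\label{EQ_Koebe}
|h(z)-z|\le10|z|^2,\qquad |z|\le\tfrac12.
\end{equation}

\begin{definition}[{\cite[Definition~1.2]{CDG}}]
A \textsl{Loewner chain} is a family $(f_t)_{t\ge0}$ of univalent functions $f_t\colon\UD\to\C$ with $f_s(\UD)\subset f_t(\UD)$ for $s\le t$, such that on each compact set $E\subset\UD$ one has $|f_t-f_s|\le\int_s^tc_E(u)\,\di u$ for $s\le t$, with some $c_E\in L^1_{\mathrm{loc}}[0,+\infty)$. Its \textsl{evolution family} consists of the maps $\varphi_{s,t}:=f_t^{-1}\circ f_s$, $0\le s\le t$.
\end{definition}

By \cite[Theorem~1.3]{CDG} and \cite[Theorems~1.1 and~4.8]{BCD}, for all $z\in\UD$ and $s\ge0$ the function $w(t):=\varphi_{s,t}(z)$ is the locally absolutely continuous solution of
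\begin{equation}\label{EQ_ODE}
\dot w=G(w,t)\quad\text{for a.e. }t\ge s,\qquad w(s)=z,
\end{equation}
where the \textsl{Herglotz vector field} $G$ of the chain has the form
\begin{equation}\label{EQ_BP}
G(z,t)=g(z,t)\,p(z,t),\qquad g(z,t):=\big(\tau(t)-z\big)\big(1-\overline{\tau(t)}z\big).
\end{equation}
Here $\tau\colon[0,+\infty)\to\overline\UD$ is measurable, and the \textsl{Herglotz function} $p$ is locally integrable in $t$ and, for a.e.~$t$, holomorphic in $z\in\UD$ with $\Re p\ge0$. Dots denote derivatives in time and primes denote derivatives in $z$.

Finally, we use smooth dependence on initial data \cite[Ch.\,1, \S\S7--8]{CL}. If a vector field is continuous in $(z,t)$ and holomorphic in $z$, then its flow $\varphi_{s,t}(z)$, where defined, is $C^1$ in $(s,t,z)$ and holomorphic in $z$, with $\varphi_{s,t}'\neq0$.

\section{Q.c.-extensions of evolution families and Loewner chains under Becker's condition}\label{S_main}
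For $k\in[0,1)$ put $K:=(1+k)/(1-k)$ and
$$U(k):=\{w\in\C\colon|w-1|\le k|w+1|\}.$$
This is the closed disk with diameter $[1/K,K]$. Thus it is convex, and its points satisfy $\Re w\ge1/K$ and $|w|\le K$. The following statement is \cite[Theorem~1]{GP}; see also~\cite{Hotta}.

\begin{theorem}\label{TH_main}
Let $k\in[0,1)$. Suppose that the Herglotz vector field of a Loewner chain $(f_t)$ is given by \eqref{EQ_BP}, where $p(\UD,t)\subset U(k)$ for a.e.~$t\ge0$. Then:
\begin{itemize}
\item[(i)] $\bigcup_{t\ge0}f_t(\UD)=\C$;
\item[(ii)] each $f_s$ and each $\varphi_{s,t}$, $0\le s\le t$, has a $k$-q.c. extension to $\CE$.
\end{itemize}
\end{theorem}

We first construct the extension for regular data.

\begin{lemma}\label{LM_regular}
Let $\rho>1$, let $\tau\colon[0,+\infty)\to\UD$ be continuous, and let $p\colon\rho\UD\times[0,+\infty)\to U(k)$ be continuous and holomorphic in $z$. Then for $0\le s<T$ the flow $\varphi_{s,T}$ of the field \eqref{EQ_BP} is defined in all of $\UD$, maps it into itself, and is $k$-q.c. extendible.
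\end{lemma}

\begin{proof}
On the unit circle, \eqref{EQ_BP} reads
\begin{equation}\label{EQ_circle}
G(\zeta,t)=-\zeta\,|\zeta-\tau(t)|^2\,p(\zeta,t),\qquad|\zeta|=1.
\end{equation}
Hence along a trajectory $\frac{\di}{\di t}|w|^2=-2|w-\tau|^2\Re p<0$ whenever $|w|=1$. So a trajectory meets $\UC$ at most once, and it then passes from the outside to the inside. In particular, trajectories starting in $\overline\UD$ exist and lie in $\UD$ at all later times.

Consider the bottom and the wall of the cylinder $\overline\UD\times[s,T]$, and the map that carries them along the flow to the top:
$$X:=\big(\UD\times\{s\}\big)\cup\big(\UC\times[s,T]\big),\qquad P\colon X\to\overline\UD,\quad P(z,t):=\varphi_{t,T}(z).$$
A trajectory followed backwards from a point of $\overline\UD$ at time $T$ either stays in $\UD$ down to time $s$, or reaches $\UC$ at a unique moment of $[s,T]$. In both cases it passes through exactly one point of $X$. Thus $P$ is a continuous bijection and, $X$ being compact, a homeomorphism.

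All this applies in particular to $p\equiv1$, that is, to the flow $M_{t,T}$ of $g$. So $Q(z,t):=M_{t,T}(z)$ is a second homeomorphism of $X$ onto $\overline\UD$. The maps $M_{t,T}$ are M\"obius transformations, because the Riccati equation $\dot w=g(w,t)$ is solved by $w=u/v$, where $\dot u=\tau v-(1+|\tau|^2)u$ and $\dot v=-\bar\tau u$.

Since $P(\zeta,T)=Q(\zeta,T)=\zeta$ on $\UC$, the formula
$$\Psi:=P\circ Q^{-1}\ \text{ in }\overline\UD,\qquad\Psi:=\mathrm{id}\ \text{ in }\CE\setminus\overline\UD$$
defines a homeomorphism of $\CE$. It is conformal outside $\overline\UD$ and in the disk $M_{s,T}(\UD)$, where it equals $\varphi_{s,T}\circ M_{s,T}^{-1}$. It remains to examine the ring $Q\big(\UC\times(s,T)\big)$ between them.

As $\varphi_{t,T}(w(t))$ is constant along trajectories, $\partial_t\varphi_{t,T}=-\varphi_{t,T}'\,G(\cdot,t)$. Writing $\zeta=e^{i\theta}$ and using \eqref{EQ_circle}, we get on the wall
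\begin{align*}
\di P&=\zeta\,\varphi_{t,T}'(\zeta)\,\Big(p(\zeta,t)\,|\zeta-\tau(t)|^2\,\di t+i\,\di\theta\Big),\\
\di Q&=\zeta\,M_{t,T}'(\zeta)\,\Big(|\zeta-\tau(t)|^2\,\di t+i\,\di\theta\Big).
\end{align*}
Both differentials are invertible, so $\Psi$ is a $C^1$-diffeomorphism in the ring. Up to multiplication by non-zero complex numbers in the source and in the target, its differential is the map
$$\xi=x+iy\ \longmapsto\ px+iy=\frac{p+1}2\,\xi+\frac{p-1}2\,\bar\xi,\qquad p=p(\zeta,t).$$
Therefore $|\bar\partial\Psi/\partial\Psi|=|p-1|/|p+1|\le k$. By Q1, $\Psi$ is $k$-q.c., and $\Psi\circ M_{s,T}$ is the required extension of $\varphi_{s,T}$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{TH_main}}}]
Changing $p$ on a null set of times, we may assume that $p(\cdot,t)$ is a holomorphic map of $\UD$ into $U(k)$ for every $t$. Put $r_n:=n/(n+1)$ and
$$\tau_n(t):=r_n\,n\int_t^{t+1/n}\!\tau(u)\,\di u,\qquad p_n(z,t):=n\int_t^{t+1/n}\!p(r_nz,u)\,\di u.$$
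Since $\overline\UD$ and $U(k)$ are compact and convex, these data satisfy the hypothesis of Lemma~\ref{LM_regular} with $\rho=1/r_n$. Let $G_n$ be their vector field and $\varphi^n_{s,t}$ its flow. The functions $p(\cdot,u)$ are bounded by $K$, hence equicontinuous on compact subsets of $\UD$. Lebesgue's differentiation theorem, applied to $\tau$ and to $p(z,\cdot)$ for a countable dense set of points $z$, therefore shows that for a.e.~$t$ we have $G_n(\cdot,t)\to G(\cdot,t)$ everywhere in $\UD$.

Fix $z\in\UD$ and $s<T$. Write $w(t):=\varphi_{s,t}(z)$ and $w_n(t):=\varphi^n_{s,t}(z)$, and choose $r<1$ with $|w|<r$ on $[s,T]$. Since $|G_n|\le4K$ in $\UD$, all the functions $G_n(\cdot,t)$ have a common Lipschitz constant $L$ in $r\overline\UD$. As long as $t\le T$ and $w_n$ has not left $r\overline\UD$, Gronwall's inequality gives
$$|w_n(t)-w(t)|\le e^{L(T-s)}\int_s^T\big|G_n(w(u),u)-G(w(u),u)\big|\,\di u.$$
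The right-hand side tends to $0$ by bounded convergence. So for large $n$ the trajectory $w_n$ stays in $r\UD$ up to time $T$, and $\varphi^n_{s,T}(z)\to\varphi_{s,T}(z)$. By Lemma~\ref{LM_regular} and Q2, the injective map $\varphi_{s,T}$ is $k$-q.c. extendible. For $\varphi_{s,s}=\mathrm{id}$ this is trivial.

Now we turn to the chain. After an affine change of the target we may assume that $f_0(0)=0$. By Theorem~\ref{TH_range} in the next section, $f_t(\UD)\supset\rho_t\UD$ with $\rho_t\to+\infty$ as $t\to+\infty$. This proves (i). Let $A_t$ be the complex affine map for which $h_t:=A_t\circ f_t^{-1}$ satisfies $h_t(0)=0$ and $h_t'(0)=1$. Applying \eqref{EQ_Koebe} to $h_t(\rho_tz)/\rho_t$, we get $|h_t(w)-w|\le10|w|^2/\rho_t$ for $|w|\le\rho_t/2$. Consequently,
$$A_t\circ\varphi_{s,t}=h_t\circ f_s\longrightarrow f_s\quad\text{in $\UD$ as }t\to+\infty,$$
and $f_s$ is $k$-q.c. extendible by Q2.
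\end{proof}

\begin{remark}
The extension $\Psi\circ M_{s,T}$ in Lemma~\ref{LM_regular} is the flow of the discontinuous vector field equal to $G$ in $\UD$ and to $g$ outside. This flow is conformal along a trajectory except at the moment when it crosses $\UC$. There is at most one such moment, which explains why the dilatation does not grow with $T-s$.
\end{remark}

\begin{remark}
If $\tau\equiv0$, then $\tau_n\equiv0$ and $M_{s,T}(z)=e^{s-T}z$. All the extensions in the proof then fix $\infty$, and so do their limits. Thus in the classical case we also recover Becker's normalization $F(\infty)=\infty$.
\end{remark}

\section{An estimate for the Loewner range}\label{S_range}
It remains to show that the domains $f_t(\UD)$ contain large disks. The next result is a quantitative form of \cite[Theorem~4]{GP}. As in that paper and in \cite[Proposition~3.7]{GH}, the Schwarz\,--\,Pick lemma is used to control $p'$. We work directly along one trajectory, without passing to a conjugated evolution family.

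\begin{theorem}\label{TH_range}
Let $K\ge1$, and let $(f_t)$ be a Loewner chain whose Herglotz function satisfies $\Re p\ge1/K$ and $|p|\le K$ in $\UD$ for a.e.~$t\ge0$. Then $f_t(\UD)$ contains the open disk with center $f_0(0)$ and radius $\frac14|f_0'(0)|\,(1+Kt)^{1/K^2}$.
\end{theorem}

\begin{proof}
Put $w=w(t):=\varphi_{0,t}(0)$ and $\delta:=1-|w|^2$. Below, $g$, $p$, $G$ and their derivatives are evaluated at $(w(t),t)$. Since $f_t(w)=f_0(0)$, by Koebe's one-quarter theorem it is enough to estimate the conformal radius
$$R(t):=\delta\,|f_t'(w)|=|f_0'(0)|\,\frac{\delta}{|\varphi_{0,t}'(0)|}.$$
Let $m:=\big(|\tau-w|^2+|1-\bar\tau w|^2\big)/\delta$ and $I(t):=\int_0^tm(u)\,\di u$. Then
\begin{equation}\label{EQ_m}
g'+\frac{2\bar wg}{\delta}=-m,\qquad\frac{2|g|}{\delta}\le m,\qquad m\ge\frac{1-|w|}{1+|w|}.
\end{equation}
Indeed, after multiplication by $\delta$ both sides of the equality expand to $4\Re(\bar\tau w)-(1+|\tau|^2)(1+|w|^2)$. The inequalities follow from $2ab\le a^2+b^2$ and from $|1-\bar\tau w|\ge1-|w|$, respectively.

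Differentiating the integral form of \eqref{EQ_ODE} in $z$ gives $\frac{\di}{\di t}\log|\varphi_{0,t}'(0)|=\Re G'$ a.e. The Schwarz\,--\,Pick lemma for $p-1/K$, which has non-negative real part, gives $\delta|p'|\le2(\Re p-1/K)$. Hence by \eqref{EQ_m}, for a.e.~$t$,
$$\frac{\di}{\di t}\log R=-\Re\Big(G'+\frac{2\bar wG}{\delta}\Big)=m\Re p-\Re(gp')\ge m\Re p-m\Big(\Re p-\frac1K\Big)=\frac mK.$$
Thus $R(t)\ge|f_0'(0)|\,e^{I(t)/K}$.

On the other hand, the hyperbolic speed of $w$ is $2|gp|/\delta\le Km$, and $w(0)=0$. Therefore $\log\frac{1+|w|}{1-|w|}\le KI$, and the last inequality in \eqref{EQ_m} yields $\dot I\ge e^{-KI}$ a.e. Integrating, we obtain $e^{KI(t)}\ge1+Kt$, so that $R(t)\ge|f_0'(0)|\,(1+Kt)^{1/K^2}$.
\end{proof}

\end{document}
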